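# A Phase Transition in Markov-Restricted Analysis of Trials with Non-Monotone Missing Binary Outcomes

Claude

*Autonomous unpublished manuscript*

**Summary.** Lee et al. (2021) imposed $m$th-order Markov restrictions on a sensitivity analysis model for $K$ repeated binary outcomes with non-monotone missingness, making computation linear in $K$. We ask whether the restrictions also control the sample size, and find a phase transition. Let $q$ bound the conditional probability of missing an assessment. If $(2m-1)q<1$, an explicit linear-time estimator is $\sqrt n$-consistent and asymptotically linear, uniformly in $K$ and in the sensitivity parameters. This covers first-order models at every missingness rate. If also $q<2/3$, the Markov restriction on the outcomes can be dropped. If instead $mq$ exceeds an absolute constant, $\exp\{\Theta(qK)\}$ participants are necessary and sufficient to improve on the order of the worst-case bounds, even for independent outcomes. The critical missingness rate is asymptotic to $c^*/m$ for a universal constant $c^*$.

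## 1. Introduction

Participants in long trials often miss an assessment and then return. Missing at random is hard to justify for the resulting non-monotone patterns, and many alternatives have been developed (see, for example, Robins, 1997; Sadinle and Reiter, 2018; Bhattacharya et al., 2019; Nabi, Bhattacharya, and Shpitser, 2020). The permutation model of Robins (1997) lets missingness depend on earlier outcomes, seen or not, and on later observed data. Among graphical models for finite data, it is the only one that identifies the outcome distribution without restricting the observed data law (Saki and Faghihi, 2026).

Scharfstein et al. (2022) built a sensitivity analysis around this model, using a table of $3^K$ probabilities. Lee et al. (2021) assumed that both the outcomes and the missingness mechanism have memory $m$. They identified the outcome distribution by a recursion through $K$ small tables. Each table can be estimated from a moderate sample, which suggests that the curse of dimensionality (Robins and Ritov, 1997) has been removed. However, the recursion starts at the first assessment and carries its errors forward. Asymptotic theory for fixed $K$ cannot tell whether those errors fade or grow.

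Later work has not, to our knowledge, settled this question. Guo and Nabi (2026) give recursive weighting estimators for a fixed missingness graph. Phung et al. (2025) handle unsupported patterns under a no-self-censoring condition. Verchand et al. (2026) find high-dimensional limits when part of the data is subject to an arbitrary mechanism.

In this paper, we show that the answer is governed by $mq$, which bounds the expected number of missed assessments in one memory window. When $mq$ is small, the sample size need not grow with $K$ at all. When $mq$ is large, it must grow exponentially for every estimator, although the model is identified and has only $O(K)$ parameters for fixed $m$.

Sections 2 and 3 set out the notation and model. Section 4 derives local identification formulas, and Section 5 turns them into estimators. Section 6 gives the lower bound and the critical rate. Section 7 relates the results to the trial analyzed by Lee et al., and Section 8 discusses what remains open. Proofs are in the Appendix.

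## 2. Notation

For $k=1,\ldots,K$, let $Y_k\in\{0,1\}$ be the outcome and $R_k$ its observation indicator. Put $O_k=Y_k$ if $R_k=1$, and $O_k=\,?$ otherwise. Write $z_{a:b}=(z_a,\ldots,z_b)$ and $Y=Y_{1:K}$. Indices outside $1,\ldots,K$ are dropped from vectors, sums and products.

We observe $n$ independent copies of $O_{1:K}$. The targets are $\mu_k=E[Y_k]$ and $\psi=K^{-1}\sum_k\mu_k$. The estimand of Lee et al. is $K\psi$. We write $\mathbb P_n$ for the sample average and $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

## 3. Markov-Restricted Sensitivity Analysis Model

Fix $m\ge1$ and sensitivity parameters $\alpha_1,\ldots,\alpha_K$. The model of Lee et al. is

$$\operatorname{logit}P(R_k=0\mid Y,O_{k+1:K})=h_k(Y_{k-m:k-1},O_{k+1:k+m})+\alpha_kY_k,\tag{1}$$

$$f(Y_k\mid Y_{1:k-1})=f(Y_k\mid Y_{k-m:k-1}),\tag{2}$$

with unknown functions $h_k$ and unknown transition probabilities. The benchmark $\alpha_k=0$ is a submodel of the permutation model.

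To compare trials of different lengths, we make positivity quantitative. For constants $0<q<1$ and $\sigma>0$, and for every $k$, assume

$$P(R_k=0\mid Y,O_{k+1:K})\le q,\tag{3}$$

$$P(O_{k-2m:k+m}=o)\ge\sigma\quad\text{for every }o.\tag{4}$$

Let $\mathcal M(K,m,q,\sigma)$ be the set of laws satisfying (1)–(4). Both positivity conditions are local, so complete cases may be exponentially rare.

## 4. Identification

Let $w_k=1+\exp(h_k+\alpha_kY_k)$ be the inverse probability of observing $Y_k$. It is a function of $(Y_{k-m:k},O_{k+1:k+m})$.

Consider values $(y,a,o)$ of $O_{k-2m:k+m}$ in which $y=y_{k-2m:k-1}$ is fully observed, $a$ is the value of $O_k$, and $o=o_{k+1:k+m}$. Define

$$p_k(y,a,o)=P\{O_{k-2m:k+m}=(y,a,o)\},\qquad g_k(y,a,o)=p_k(y,a,o)\prod_{j=k-m}^{k-1}w_j(y,a,o).$$

Here each $w_j$ reads the entries of $(y,a,o)$ that it needs.

**Lemma 1.** *Under (1) and (4),*

$$\exp\{h_k(y_{k-m:k-1},o)\}=\frac{g_k(y,?,o)}{g_k(y,0,o)+e^{\alpha_k}g_k(y,1,o)}.\tag{5}$$

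*If (2) also holds, then, as a function of $a\in\{0,1\}$,*

$$P(Y_k=a\mid Y_{k-m:k-1}=y_{k-m:k-1})\ \propto\ \sum_o g_k(y,a,o)\,w_k(y,a,o).\tag{6}$$

Equation (5) is a local form of the sequential weighting of Robins (1997). It determines each $h_k$ from its $m$ predecessors without using (2). The means can also be recovered locally without (2).

**Lemma 2.** *Let $I_k=\prod_{j=k-m+1}^kR_j$ and $W_k=\prod_{j=k-m+1}^kw_j$. For a constant $c$, put $V_k=1$ for $k\le0$ and*

$$V_k=I_k\{c+(W_k-c)V_{k-m}\}.\tag{7}$$

*Under (1), $V_k$ is a function of the observed data and $\mu_k=E[V_kY_k]$.*

## 5. Inference

Choose $\bar q\in[q,1)$. Estimate each cell of $p_k$ by its count plus one, divided by $n$. Call $y$ *padded* if its entries before position $k-m$ are zero.

For $k=1,\ldots,K$, form $\hat g_k$ from $\hat p_k$ and the weights already estimated. For padded $y$, set

$$\hat h_k=\min\left\{\log\frac{\hat g_k(y,?,o)}{\hat g_k(y,0,o)+e^{\alpha_k}\hat g_k(y,1,o)},\ \ \operatorname{logit}\bar q-\max(\alpha_k,0)\right\}.\tag{8}$$

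The cap keeps the fitted missingness probabilities at or below $\bar q$.

Substitution in (6), again with padded $y$, gives a fitted Markov chain with means $\hat\mu_k$. Substitution in (7), with $c=\{1+(1-\bar q)^{-m}\}/2$, gives $\tilde\mu_k=\mathbb P_n(\hat V_kY_k)$. Both sets of estimates take $O\{Km(n+6^m)\}$ operations.

The following deterministic lemma controls the propagation of errors. It is in the spirit of the contraction condition of Dobrushin (1968).

**Lemma 3.** *Let $\eta_k$ be real functions with the same arguments as $w_k$, and put $H_k=\sum_{j=k-m}^{k-1}\eta_j$. Suppose that for all $k$, padded $y$, $a\in\{0,1\}$ and $o$,*

$$\eta_k(y,a,o)=t\{H_k(y,?,o)-\lambda H_k(y,1,o)-(1-\lambda)H_k(y,0,o)\}+z,\tag{9}$$

*where $t\in[0,\bar q]$, $\lambda\in[0,1]$ and $|z|\le\zeta_k$. The numbers $t,\lambda,z$ may depend on $(k,y,a,o)$. Let $e_k$ be the maximum over $(y,a)$ of the length of the smallest interval containing zero and all values $\eta_k(y,a,\cdot)$. Then*

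$$e_k\le\bar q\Big(e_{k-m}+2\sum_{j=k-m+1}^{k-1}e_j\Big)+2\zeta_k.$$

Below, $C$ denotes constants that depend only on $(m,q,\bar q,\sigma)$. In particular, they do not depend on $K$, $k$, $n$ or the $\alpha_k$. Call an estimator *uniformly linear* if its error equals $\mathbb P_n\varphi+\mathrm{rem}$, where

$$E[\varphi]=0,\qquad|\varphi|\le C,\qquad\|\mathrm{rem}\|_2\le C/n.$$

**Theorem 1.** *Assume (1), (3) and (4).*

*(a) If (2) holds and $q<\bar q<1/(2m-1)$, then every $\hat\mu_k$ is uniformly linear. So is the fitted probability of any pattern of $\ell$ consecutive outcomes, with $C$ also depending on $\ell$.*

*(b) If $q<\bar q<\min\{1/(2m-1),2/3\}$, then every $\tilde\mu_k$ is uniformly linear, whether or not (2) holds.*

*(c) If (2) holds and $\bar q=q$, then $\|\hat\mu_k-\mu_k\|_2\le C(1+2q)^K/\sqrt n$ for all $m$ and $q$.*

The same conclusions hold for $\psi$, by averaging over $k$. In cases (a) and (b), the root mean squared error is at most $C/\sqrt n$, however long the trial.

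Let $s^2=\operatorname{var}(\varphi)>0$. The error divided by $s/\sqrt n$ is then within Kolmogorov distance $C(ns^2)^{-1/3}$ of the standard normal law. Consequently, Student's interval based on estimates from a fixed number of equal subsamples is asymptotically valid whenever $ns^2\to\infty$.

## 6. Limits of Inference

Replacing every missing outcome by $1/2$ estimates $\psi$ with bias at most $q/2$. This is the midpoint of the worst-case bounds of Manski (1989), and it uses neither (1) nor (2). When $mq$ is large, those assumptions yield at most a constant-factor improvement until $n$ is exponentially large.

**Theorem 2.** *There is an absolute constant $c_0>0$ with the following property. Let $mq\ge2000$ and all $\alpha_k=0$. There is $\sigma_0(m,q)>0$ such that, if $\sigma\le\sigma_0$, $Kq\ge4000$ and $n\le\exp(qK/40000)$, then*

$$\inf_{\hat\psi}\ \sup_{P\in\mathcal M(K,m,q,\sigma)}E_P|\hat\psi-\psi|\ \ge\ c_0q.$$

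*The bound still holds if the outcomes are known to be independent.*

Fix such $m,q,\sigma$ and an accuracy smaller than $c_0q$. By Theorems 1(c) and 2, the least sufficient sample size $n_K$ satisfies, for large $K$,

$$qK/40000\ \le\ \log n_K\ \le\ 4qK+O(1).$$

The lower bound also applies to every larger model, including that of Scharfstein et al. (2022).

> **Idea of the construction.** We build two laws and conceal their difference, working backward from the last assessment. A discrepancy of size $3\varepsilon$ in one hidden variable can be exchanged for biases of size $\varepsilon$ in sixteen earlier bits, because their majority vote has bias about $3.14\varepsilon$. Selection conceals any one of those biases at the price of a discrepancy below $2.4\varepsilon$ in a still earlier variable. These prices do not add, since each observation overwrites the preceding discrepancy. The discrepancy therefore shrinks geometrically toward the start of the trial. After the first $132/q$ assessments, the two observed data laws agree exactly.

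Theorems 1 and 2 place the transition at $q$ of order $1/m$. It has a single limiting location.

Work at the benchmark. Call $(m,q)$ *stable* if, for every $\sigma$ and $\ell$, the minimax absolute error for the probability of a pattern of $\ell$ consecutive outcomes tends to zero as $n\to\infty$, uniformly in $K$, the pattern and its position. The model grows with $q$. Hence there is a critical rate $q_m$, with stability below it and instability above it.

**Theorem 3.** *We have $q_1=1$ and $q_m\ge1/(2m-1)$. Moreover, there is a constant $c^*\in[1/2,2000]$ such that $mq_m\to c^*$ as $m\to\infty$.*

## 7. Implications for CTN-0044

The substance use trial CTN-0044 had $K=24$ and about 250 participants per arm. Lee et al. chose $m=1$ after simulations in which $m=2$ needed about 1000 participants for nominal coverage.

In the control arm, 7 of 252 participants missed every assessment. Under (3), this pattern has probability at most $q^{24}$, which suggests that $q$ is about 0.85 or more. At such a rate, Theorem 1(a) covers $m=1$ and no higher order. It therefore matters in practice that the first-order guarantee holds for every $q<1$. The constants in Theorem 2 are too large to say anything about a trial of this length.

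## 8. Discussion

Markov restrictions always make the identifying calculation cheap. They make the sample size independent of $K$ only below a critical missingness rate. For $m\ge2$ and $(2m-1)q<1$, finite memory of the missingness mechanism is enough, and the outcomes may have arbitrary long-range dependence.

We have not determined $c^*$ or the smallest order at which instability occurs. In particular, $m=2$ with $q\ge1/3$ remains open. Theorem 3 locates the loss of uniform consistency, while the exact rates are proved only in the ranges of Theorems 1 and 2. The lower bound is proved at the benchmark $\alpha_k=0$. Finally, our estimators were chosen to make the analysis transparent. Their constants can grow exponentially in $m$, and we make no claim of efficiency.

## Appendix

### A.1 Proofs of Lemmas 1–3

*Proof of Lemma 1.* Given $Y$ and $O_{k:K}$, generate $R_{k-1},\ldots,R_{k-2m}$ in turn from (1). They all equal one with probability $\prod_{j=k-2m}^{k-1}w_j^{-1}$, evaluated at $O_i=Y_i$ for $i<k$. The factors with $j<k-m$ involve only positions before $k$. Their product is thus a positive function $s(Y_{1:k-1})$, and

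$$g_k(y,a,o)=E\big[s(Y_{1:k-1})\,1\{Y_{k-2m:k-1}=y,\ O_k=a,\ O_{k+1:k+m}=o\}\big].$$

For $a\in\{0,1\}$, let $G_a$ be the same expectation with $Y_k=a$ in place of $O_k=a$. Conditioning on $(Y,O_{k+1:K})$ gives

$$g_k(y,a,o)=\frac{G_a}{w_k(y,a,o)},\qquad g_k(y,?,o)=\sum_{a=0}^1\frac{G_a\,e^{h_k+\alpha_ka}}{w_k(y,a,o)}.$$

This proves (5). Under (2), $\sum_oG_a$ is the transition probability in (6) times $E[s\,1\{Y_{k-2m:k-1}=y\}]$, which does not depend on $a$. ∎

*Proof of Lemma 2.* The value of $W_k$ is needed only if $I_k=1$ and $V_{k-m}\ne0$. In that case $Y_{k-2m+1:k}$ is observed, so $W_k$ is known.

We show by induction that $E[V_k\mid Y,O_{k+1:K}]=1$. The claim for $k-m$ gives $E[V_k\mid Y,O_{k-m+1:K}]=I_kW_k$. Now apply $E[R_jw_j\mid Y,O_{j+1:K}]=1$ for $j=k-m+1,\ldots,k$ in turn. ∎

*Proof of Lemma 3.* Fix a padded $y$. The braces in (9) equal $\sum_jd_j$, where

$$d_j=\eta_j(y,?,o)-\lambda\eta_j(y,1,o)-(1-\lambda)\eta_j(y,0,o).$$

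The three values of $\eta_j$ share the outcome argument $y_{j-m:j}$, so $|d_j|\le e_j$.

For $j=k-m$, these three values do not depend on $o$. Write $M_-$ and $M_+$ for their minimum and maximum. Then $d_{k-m}$ lies in

$$[\eta_{k-m}(y,?)-M_+,\ \eta_{k-m}(y,?)-M_-].$$

This interval contains zero and has length at most $e_{k-m}$.

Hence, for all $o$, the sum lies in a single interval that contains zero and has length at most $e_{k-m}+2\sum_{j>k-m}e_j$. Multiplication by any $t\in[0,\bar q]$ maps that interval into $\bar q$ times itself. Adding $z$ increases the length by at most $2\zeta_k$. ∎

### A.2 Proof of Theorem 1

Note that $\max|\eta_k|\le e_k$. For random functions satisfying (9), Lemma 3, Minkowski's inequality and induction give

$$\max_k\|e_k\|_p\le2\Gamma\max_k\|\zeta_k\|_p.\tag{10}$$

We may always take $\Gamma=(1+2\bar q)^K$. In cases (a) and (b), we may take $\Gamma=\{1-(2m-1)\bar q\}^{-1}$.

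**Cell errors.** Let $u_k=\log(\hat p_k/p_k)$ and $\xi_k=\max|u_k|$. For one participant and one cell, let $u_k^\circ$ be the cell indicator divided by $p_k$, minus one.

By Hoeffding's inequality, a given estimated cell is below $\sigma/2$ with probability at most $e^{-n\sigma^2/2}$. On that event, $|u_k|\le\log n$ for the cell. Taylor expansion on the complement, together with binomial moment bounds, gives

$$\|\xi_k\|_4\le C/\sqrt n,\qquad\big\|\max|u_k-\mathbb P_nu_k^\circ|\big\|_2\le C/n.$$

**Weight errors.** Put $\eta_k=\log(\hat w_k/w_k)$. Fix $(y,o)$ and write $x_a=(H_k+u_k)(y,a,o)$. Before capping, the error in (8) is

$$D=x_?-\log\{\lambda^*e^{x_1}+(1-\lambda^*)e^{x_0}\},\qquad\lambda^*=\frac{e^{\alpha_k}g_k(y,1,o)}{g_k(y,0,o)+e^{\alpha_k}g_k(y,1,o)}.$$

The logarithm is within $\xi_k$ of a number between $H_k(y,0,o)$ and $H_k(y,1,o)$.

By (3) and (4), the true $h_k$ is at most $\operatorname{logit}q-\max(\alpha_k,0)$. Capping therefore moves $D$ toward zero without changing its sign. Below the cap, the derivative of $h\mapsto\log(1+e^{h+\alpha_ka})$ lies in $[0,\bar q]$. Thus $\eta_k=tD$ with $t\in[0,\bar q]$, and (9) holds with $\zeta_k=2\xi_k$. By (10),

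$$\|e_k\|_4\le C\Gamma/\sqrt n.\tag{11}$$

**Linearization in cases (a) and (b).** The cap acts only if $D\ge\operatorname{logit}\bar q-\operatorname{logit}q>0$. Its effect is therefore at most $CD^2$. The other functions above have bounded second derivatives, whatever the value of $\alpha_k$. Writing $q_k^*=1-1/w_k(y,a,o)\le q$, we obtain

$$\eta_k=q_k^*\{x_?-\lambda^*x_1-(1-\lambda^*)x_0\}+O\Big(\xi_k^2+\sum_{j=k-m}^{k-1}e_j^2\Big).$$

Let $\eta^\circ$ solve this linear recursion with $u^\circ$ in place of $u$ and no remainder. Its coefficients are deterministic, so $\eta^\circ$ has mean zero. It is bounded by (10). The difference $\eta-\mathbb P_n\eta^\circ$ satisfies (9) with $\|\zeta_k\|_2\le C/n$. A further use of (10) shows that every entry of $\log\hat w_k$ is uniformly linear.

**Parts (a) and (c).** Let $f_j(y)$ be the probability that $Y_j=1$ given the preceding $m$ outcomes. By (6), $\hat f_j(y)$ is a function of boundedly many entries of $u_j$ and $\eta_{j-m},\ldots,\eta_j$, with bounded first and second derivatives. Its $L^4$ error is thus at most $C\Gamma/\sqrt n$. In case (a) it is uniformly linear.

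Let $\Phi$ be the indicator of a pattern of $Y_{k-\ell+1:k}$. Replacing the transitions one at a time gives

$$\hat E[\Phi]-E[\Phi]=\sum_{j\le k}\sum_y\hat P(Y_{j-m:j-1}=y)\{\hat f_j(y)-f_j(y)\}\,\beta_j(y).\tag{12}$$

Here $\beta_j(y)$ is the difference between the true conditional means of $\Phi$ given $Y_j=1$ and given $Y_j=0$, with the preceding $m$ outcomes equal to $y$. If $j>k-\ell+1$, we enlarge the history $y$ to include $Y_{k-\ell+1:j-1}$.

By (4), all true transition probabilities are at least $\sigma$. Two copies of the chain can therefore be coupled so that, in each stretch of $m$ steps, both produce only zeros with probability at least $\sigma^m$. They agree from then on. Hence $|\beta_j|\le C(1-\sigma^m)^{(k-j)/m}$.

It follows that (12) has $L^4$ norm at most $C\Gamma/\sqrt n$, which proves (c). In case (a), apply this bound also to the fitted probabilities inside (12). By Cauchy–Schwarz, replacing them by their true values costs at most $C/n$ in $L^2$. What remains is a combination of uniformly linear errors whose coefficients have bounded absolute sum. This proves (a).

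**Part (b).** The hypotheses give $(1-\bar q)^m\ge1-m\bar q>1/3$. Thus

$$|W_k-c|,\ |\hat W_k-c|\ \le\ r:=\{(1-\bar q)^{-m}-1\}/2<1,$$

and $|V_k|,|\hat V_k|\le c/(1-r)$. Regard these quantities as functions of one participant's full data. Subtracting the two versions of (7) and iterating gives

$$\hat V_k-V_k=\sum_{0\le l<k/m}\Pi_l\,(\hat W_{k-lm}-W_{k-lm})\,\hat V_{k-(l+1)m},$$

where $\Pi_l$ involves no estimates and $|\Pi_l|\le r^l$. By (11), the supremum of $|\hat V_k-V_k|$ over all data values has $L^4$ norm at most $C/\sqrt n$.

On the right, replace $\hat V$ by $V$ and $\hat W_j-W_j$ by $W_j\sum_{i=j-m+1}^j\eta_i$. The supremum of the resulting change has $L^2$ norm at most $C/n$. The new expression has the form $\sum_{i\le k}\sum_x\eta_i(x)T_{ix}$. Here $x$ ranges over the arguments of $\eta_i$, and the $T_{ix}$ are fixed functions bounded by $Cr^{(k-i)/m}$.

Replacing each $\mathbb P_n(Y_kT_{ix})$ by its expectation costs another $C/n$ in total. By Lemma 2,

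$$\tilde\mu_k-\mu_k=\mathbb P_n(V_kY_k-\mu_k)+\sum_{i\le k}\sum_x\eta_i(x)E[Y_kT_{ix}]+\mathrm{rem},$$

with $\|\mathrm{rem}\|_2\le C/n$. This proves (b). ∎

For the normal approximation after Theorem 1, the Berry–Esseen theorem and Chebyshev's inequality bound the Kolmogorov distance by $C(ns^2)^{-1/2}+t+C/(ns^2t^2)$ for every $t>0$. Take $t=(ns^2)^{-1/3}$.

### A.3 Combining Assessments into Units

From now on, outcomes are coded $\pm1$ and all $\alpha_k=0$. The target $\psi$ keeps its original scale.

We use the parity encoding familiar from secret sharing. A *unit* is a block of $L$ consecutive assessments, and its *value* is the product of their outcomes. Given that value and all other outcomes, the unit's outcomes are uniform subject to their product. The unit is *revealed* if all $L$ are observed, and *hidden* otherwise. Its *record* is its value if it is revealed, and $?$ if it is hidden.

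**Lemma 4.** *Let $\pi$ be a function of outcomes before a unit and observed data after it, with $(1-q)^L\le\pi\le1-p$ for some $p>0$. There is a missingness rule that reveals the unit with probability $\pi$. Each of its conditional missingness probabilities depends only on $\pi$ and the later indicators in the unit, and lies in $[pq(1-q)^L,q]$.*

*If all other rules use the unit only through its value or record, then its observed data are a known randomization of its record.*

*Proof.* Put $\theta=(1-\pi)/\{1-(1-q)^L\}\in[p,1]$. With probability $\theta$, delete each assessment independently with probability $q$. Otherwise delete none. Working backward, the conditional deletion probability is $q$ once a deletion has occurred. After $j$ assessments without a deletion, it is

$$\frac{q\theta(1-q)^j}{1-\theta+\theta(1-q)^j}.$$

This proves the bounds. Given that the unit is hidden, the law of its pattern does not depend on $\pi$. Its observed outcomes are then fair coins, independent of its value. If it is revealed, its outcomes are uniform given the record. ∎

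### A.4 Proof of Theorem 2

We construct two laws $P$ and $P'$. Take $L=\lceil21/q\rceil$, so that $(1-q)^L\le10^{-9}$. Lemma 4 lets us reveal a unit with any probability in $[10^{-9},1-10^{-9}]$. It also reduces the comparison of observed data to the comparison of records.

A *signal* is a unit whose value is never used. It reads $+1$ if revealed and $-1$ if hidden, so we may prescribe its conditional law.

**Layout.** The trial begins with six units $Z_0$, followed by rounds $1,\ldots,T$. From latest to earliest, round $t$ consists of:

1. sixteen signals $S=(S_1,\ldots,S_{16})$;
2. six units $Z_t$;
3. one signal $S'$;
4. sixteen units $A=(A_1,\ldots,A_{16})$;
5. one signal $S''$, and then $N=\lfloor1/q\rfloor$ ordinary assessments.

A round has length $\Lambda=40L+N\le881/q$. Take $T=\lfloor(K-6L)/\Lambda\rfloor$. Since $K\ge4\Lambda$, we have $T\ge K/(2\Lambda)\ge qK/1762$.

Put $q_0=q/2$. Leftover assessments come last and are missed independently with probability $q_0$. The units of $Z_0$ are revealed by independent fair coins.

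Let $\varepsilon_t=\varepsilon_*\min(1,1.1^{\,t-T/2})$ for $0\le t\le T$. Here $\varepsilon_*>0$ is an absolute constant, small enough for the finitely many inequalities below.

Under $P$, all outcomes are independent fair coins. The same holds under $P'$, except that the ordinary outcomes in round $t$ have mean $q_0\varepsilon_t/400$. We specify missingness backward in time and maintain the following property.

> **Invariant before round $t$.** The records generated so far have the same law under $P$ and $P'$. Given those records, $Z_t$ is independent of the other unprocessed values, which retain their original joint law. The conditional laws $\Theta,\Theta'$ of $Z_t$ depend only on the records of round $t+1$, and $|\Theta'/\Theta-1|\le3\varepsilon_t$.

The invariant is trivial for $t=T$. Assume it for $t$, condition on the later records, and write $\varepsilon=\varepsilon_t$ and $\Delta=\Theta'/\Theta-1$. Read the six bits of $Z_{t-1}$ as $(J,B,B^\circ)$, where $J\in\{1,\ldots,16\}$ and $B,B^\circ\in\{\pm1\}$.

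**Step 1: move the discrepancy from $Z_t$ to $A$.** Put $\omega=10^{-6}$. For $v\in\{\pm1\}^{16}$, let $M(v)$ be the sign of $\sum_iv_i$, with value zero at a tie. Define

$$G_j(v)=1+(1-\omega)^{6-j}\Big\{\prod_{i=1}^{16}(1+\varepsilon v_i)-1\Big\},\qquad j=0,\ldots,6.$$

For uniform $v$, we have $E[M]=0$, $E[G_j]=1$ and

$$E\Big|\sum_iv_i\Big|=16\binom{16}{8}2^{-16}>3.14.$$

Hence $b:=E[MG_0]\ge3.1\varepsilon$ for small $\varepsilon$, and $|\Delta|/b\le30/31$. Writing $sa$ for the coordinatewise product, set

$$P(S=s\mid A=a,Z_t=z)=2^{-16}\{1+\Delta(z)M(sa)/b\},$$

$$P'(S=s\mid a,z)=P(S=s\mid a,z)\,\frac{G_0(sa)}{1+\Delta(z)}.$$

Both expressions sum to one. When the signals are drawn successively, their conditional probabilities lie in $[0.01,0.99]$.

The likelihood ratio of $(S,A,Z_t)$ under $P'$ relative to $P$ is now $G_0(SA)$. Since $\sum_z\Theta(z)\Delta(z)=0$, the pair $(S,A)$ is uniform under $P$.

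**Step 2: censor $Z_t$.** Under $P$, reveal each of its units independently with probability $\omega$. Under $P'$, if $j$ units have been processed and all are hidden, reveal the next with probability $\omega/G_j(SA)$. Once one has been revealed, use $\omega$.

The first revelation changes the likelihood ratio from $G_j$ to one. Hiding changes it to $(G_j-\omega)/(1-\omega)=G_{j+1}$.

If any unit is revealed, the two laws therefore agree on the records and on $A$. In that case, generate $S'$ and reveal the $A_i$ by fair coins under both laws. The pair $(J,B)$ stays uniform, and we go to Step 5.

If all six units are hidden, the likelihood ratio is $\prod_i(1+\varepsilon s_iA_i)$. It has conditional mean one under $P$, so this record also has equal probabilities. Given it, the $A_i$ are independent, with means zero under $P$ and $\varepsilon s_i$ under $P'$.

**Step 3: link $A$ to $X=(J,B)$.** Put $\rho=0.9$. Under both laws, let $S'=s'$ with probability $(1+\rho s'BA_J)/2$. This signal is marginally fair under both.

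Define $\phi_i(X)=s'B\,1\{J=i\}$. Given $X$ and the records, the $A_i$ are independent. The probabilities that $A_i=a$ under $P$ and $P'$ are, respectively,

$$\frac{1+\rho\phi_ia}{2}\qquad\text{and}\qquad\frac{(1+\rho\phi_ia)(1+\varepsilon s_ia)}{2(1+\varepsilon\rho s_i\phi_i)}.\tag{13}$$

Let $\kappa,\kappa'$ denote the current conditional laws of $X$. At this point, $\kappa=1/32$ and $\kappa'/\kappa=1+\varepsilon\rho s_Js'B$.

**Step 4: censor $A$.** Let $\nu_i$ put mass $0.45$ on each of $(i,\pm1)$, and mass $1/300$ on each of the other thirty points. Under $\nu_i$, the variable $\phi_i$ has mean zero and second moment $\rho$. Put

$$\nu_i'=\nu_i\,\frac{(1+\varepsilon\rho s_i\phi_i)(1-\varepsilon s_i\phi_i/\rho^2)}{1-\varepsilon^2}.$$

Averaging the two expressions in (13) against $\nu_i$ and $\nu_i'$, respectively, gives $1/2$ for each $a$. In particular, $\nu_i'$ is a probability law. For small $\varepsilon$, $|\nu_i'/\nu_i-1|\le\varepsilon$.

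Process the $A_i$ in turn. Reveal $A_i$ with probability $\omega\nu_i(X)/\kappa(X)$ under $P$, and $\omega\nu_i'(X)/\kappa'(X)$ under $P'$. Under both laws, its record is $+1$, $-1$ or $?$ with probabilities $\omega/2$, $\omega/2$ and $1-\omega$. The conditional law of the remaining bits given $X$ is unchanged.

If $A_i$ is revealed with value $a$, the new conditional laws satisfy

$$\kappa=\nu_i(1+\rho\phi_ia),\qquad\frac{\kappa'}{\kappa}=\frac{(1+\varepsilon s_ia)(1-\varepsilon s_i\phi_i/\rho^2)}{1-\varepsilon^2}.$$

They do not depend on the previous pair. Since $1+\rho^{-2}<2.3$, both initially and after each revelation we have

$$\kappa\ge1/3000,\qquad|\kappa'/\kappa-1|\le2.3\varepsilon.\tag{14}$$

If $A_i$ is hidden, $\kappa$ becomes $(\kappa-\omega\nu_i)/(1-\omega)$, and similarly for $\kappa'$. Consider a run of hidden units starting from a pair $(\kappa_0,\kappa_0')$ that satisfies (14). Before normalization, the total subtracted from $\kappa_0$ at any point is at most $16(0.45)\omega\le\kappa_0/40$. The two normalizing constants are equal. Thus, throughout this step,

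$$\kappa\ge1/4000,\qquad|\kappa'/\kappa-1|\le\frac{2.3\varepsilon+\varepsilon/40}{39/40}\le2.4\varepsilon.\tag{15}$$

Inductively, these bounds also place all the prescribed revelation probabilities in $[10^{-9},10^{-2}]$.

**Step 5: conceal the bias of the ordinary outcomes.** Within this step, denote these outcomes by $Y_1,\ldots,Y_N$, and put $\delta=\varepsilon/400$.

Under both laws, draw $S''$ so that $\chi=S''B^\circ\prod_iY_i$ equals $+1$ with probability $3/4$, independently of the outcomes. Because $B^\circ$ is fair, $S''$ is fair and independent of $Y_{1:N}$. Condition on $S''$.

Under $P$, miss each assessment independently with probability $q_0$. Under $P'$, use that rule once a later assessment in this block has been missed. It remains to specify the rule until then. Define

$$F_k(y)=\prod_{i\le k}(1+q_0\delta y_i),\qquad Q_k=(1-q_0)^{N-k},\qquad D_k=Q_k+F_k-1.$$

We arrange that

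$$P'(Y_{1:N}=y,\ R_{k+1:N}=1)=2^{-N}D_k(y).\tag{16}$$

This holds at $k=N$. It passes to $k-1$ if the conditional probability of missing assessment $k$ on that event is

$$\tau(y)=1-D_{k-1}/D_k=q_0(Q_k+\delta y_kF_{k-1})/D_k.$$

Since $Nq_0\le1/2$, we have $Q_k\ge1/2$ and $|F_k-1|\le\delta$. Hence $|\tau/q_0-1|\le5\delta$.

The function $\tau$ depends on $y_k$, which the rule may not use. Fix the other coordinates. Let $\tau_\pm$ be its values at $y_k=\pm1$, and let $\gamma_\pm$ be the corresponding $P'$-means of $\chi$ on the event in (16). Miss assessment $k$ with probability

$$\frac{\gamma_-\tau_++\gamma_+\tau_-+(\tau_+-\tau_-)\chi Y_k}{\gamma_++\gamma_-}.\tag{17}$$

Its conditional mean is $\tau_\pm$, as required. It does not depend on $Y_k$, because $\chi Y_k=S''B^\circ\prod_{i\ne k}Y_i$. The later outcomes that it uses have all been observed.

We check (17) inductively. If $\gamma_\pm\ge1/4$, then (17) is within $25\delta q_0$ of $q_0$. The likelihood ratio of the outcomes and indicators generated so far is the product of:

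- the factor $F_N$;
- at most $N$ factors within $50\delta q_0$ of one;
- at most one factor within $25\delta$ of one.

It is therefore within $60\delta$ of one. At the next assessment, the conditional odds of $\chi=+1$ are at least $3(1-60\delta)/(1+60\delta)\ge5/3$. So $\gamma_\pm\ge1/4$ again.

By (16), a complete observation $y$ has probability $2^{-N}Q_0$ under both laws. Under $P'$, the probability that the outcomes are $y$ and the latest missed assessment is $k$ equals $2^{-N}q_0(Q_k+\delta y_kF_{k-1})$. The second term vanishes on summing over the unobserved $y_k$.

The observed data in this step therefore have the same law under $P$ and $P'$. Given those data, the ratio of the conditional laws of $B^\circ$ is an average of the likelihood ratio. It is thus within $60\delta=0.15\varepsilon$ of one.

**Closing the induction.** Given the records, $X$ and $B^\circ$ are independent. Their conditional laws depend only on the records of round $t$, and the other unprocessed values are unaffected. By (15), the ratio of the conditional laws of $Z_{t-1}$ differs from one by at most

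$$(1+2.4\varepsilon_t)(1+0.15\varepsilon_t)-1\le2.6\varepsilon_t\le3\varepsilon_{t-1}.$$

This is the invariant for $t-1$.

**Membership in the model.** The outcomes are independent, so (2) holds. Each rule uses only earlier outcomes and later observed data, from its own round, an adjacent round, or $Z_0$. Since $2\Lambda\le m$, (1) holds with $\alpha_k=0$.

All missingness probabilities lie in $[\sigma_1,q]$, where $\sigma_1=10^{-9}q(1-q)^L$. Each outcome takes either value with probability at least $1/3$. Hence (3) holds, and (4) holds with

$$\sigma_0=\{\min(\sigma_1,1-q)/3\}^{3m+1}.$$

**The risk bound.** By the invariant at $t=0$, the two observed data laws are within total variation distance $1.5\varepsilon_0=1.5\varepsilon_*1.1^{-T/2}$. Since

$$n\le\exp(qK/40000)\le1.1^{T/2},$$

the laws of the two samples are within distance $1.5\varepsilon_*\le1/2$.

At least $T/2$ rounds have $\varepsilon_t=\varepsilon_*$, and $N\ge1/(2q)$. Their ordinary assessments make up at least $1/8000$ of the trial. Each has success probability $1/2+\varepsilon_*q/1600$ under $P'$. Thus

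$$\psi(P')-\psi(P)\ge4c_0q,\qquad\text{where }4c_0=\varepsilon_*/(8000\cdot1600).$$

We finish with Le Cam's two-point argument. The sum of an estimator's two absolute errors is always at least $4c_0q$. Integrate against the minimum of the two sample laws, which has mass at least $1/2$. The larger of the two risks is then at least $c_0q$. ∎

### A.5 Proof of Theorem 3

Theorem 1(a) gives $q_m\ge1/(2m-1)$, and so $q_1=1$. Theorem 2 gives $q_m\le2000/m$ for $m>2000$. It remains to prove convergence.

Fix $m$ with $q_m<1$, and fix $q\in(q_m,1)$. For an order $m'>m$, put

$$L=\lfloor m'/(m+1)\rfloor,\qquad q'=1-(1-q)^{1/L}.$$

Take any benchmark law in $\mathcal M(K,m,q,\sigma)$. By (4), its transition and missingness probabilities are at least $\sigma$. Replace each assessment by a unit of length $L$ with the same value, and apply Lemma 4 with $q'$ in place of $q$.

The new outcomes and missingness rules have memory at most $(m+1)L\le m'$. Their conditional probabilities are bounded away from zero and one, uniformly in $K$. The new law thus lies in $\mathcal M(KL,m',q',\sigma')$ for some $\sigma'>0$ that does not depend on $K$ or on the original law.

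The new observed data can be simulated from the old by a known randomization. Each old pattern probability of length $\ell$ is a sum of at most $2^{\ell L}$ new pattern probabilities. Stability of $(m',q')$ would therefore imply stability of $(m,q)$, which is false. Hence

$$q_{m'}\le q'\le-L^{-1}\log(1-q).$$

Let $m'\to\infty$ and then $q\downarrow q_m$. This gives

$$\limsup_{m'\to\infty}m'q_{m'}\le-(m+1)\log(1-q_m).$$

Since $q_m\to0$, the lower limit of the right side as $m\to\infty$ is $\liminf_m mq_m$. So $mq_m$ converges, and its limit lies in $[1/2,2000]$. ∎
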